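# Combinatorial Multi-Access Coded Caching: A Factorial Gain from Coded Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In combinatorial multi-access coded caching, a server holding $N$ files serves one user for every $r$-subset of $C$ caches of size $M$. The coded placement scheme of Namboodiri and Rajan improves on the optimal scheme with uncoded placement, but both rates behave as $(N/M)^r$ when the caches are small and numerous. For every integer $n\ge r$ and all $C$ and $N$, we construct a scheme with $M=N/n$ and rate
$$\Big(1-\frac rn\Big)\frac{(n+r-1)(n+r-3)\cdots(n-r+1)}{r!}.$$
This is strictly below the Namboodiri–Rajan rate whenever $2\le r<n\le C/18$, and the improvement factor tends to $r!$ as $n$ and $C/n$ grow. Hence the gain of coded over uncoded placement is unbounded in $r$, which answers a question raised in their work. We also determine the optimal rate, for all parameters, within a factor $e\,2^r$. The factor is at most $4.5(r+1)$ when $M\le N/r^2$, and at most $6.75$ when $r=2$. The earlier guarantees grew at least as fast as $r!$, and gave $21$ for $r=2$.

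## I. Introduction

Content stored near the users ahead of time can relieve a network at its busiest hours. Maddah-Ali and Niesen [1] showed that the relief is much greater if the stored content is arranged so that one coded transmission helps many users. When each user has its own cache and there are at least as many files as users, their scheme is optimal under uncoded placement [2], [3]. Coding the cache contents gains little in that network, since uncoded placement is within a factor of about two of the optimum [4], [5].

In multi-access coded caching (MACC), introduced by Hachem *et al.* [6], each user reads several caches. Their model has cyclic access, for which [7] gives a recent scheme and a survey. We study the combinatorial model of Muralidhar, Katyal and Rajan [8], which has $C$ caches and a user for every set of $r$ caches. Brunero and Elia [9] proved that the scheme of [8], called the *MKR scheme*, is optimal under uncoded placement. Variants of this model involve design-based access [10], private caches [11], secrecy and privacy [12], and offline caches [13].

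The closest work to ours is that of Namboodiri and Rajan [14]. Their main result, which we call the *NR scheme*, supplies each user with its MKR side information from smaller, coded caches and retains the MKR delivery. To our knowledge it is the best existing scheme for large libraries. For $N\ge\binom Cr$, they proved that it is within a factor $21$ of optimal when $r=2$. For general $r$ they obtained gaps of the form $c\,z^r r!$ and $(r/v)^r$, with constants $c,z>1$ and $v<1$, on parts of the memory range. In [14, Remark 3] they left open whether this growth reflects a weak lower bound or the existence of a better scheme whose gain scales with $r$.

We show that a better scheme exists, and that it gains the full factor $r!$.

### A. Contributions

- We give an explicit linear scheme with rate at most $(1-r/n)\,n^r/r!$ at $M=N/n$, for any number of caches and files (Theorem 1). Both its placement and its delivery differ from those of [8] and [14].
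- We prove that it improves on the NR scheme for every $r\ge2$, by a factor that approaches $r!$ (Theorem 2).
- We adapt two lower bounds of Wang, Saeedi Bidokhti and Wigger [4] to this network (Theorem 3). With them we bound the gap to optimality for all $C,r,M,N$ (Theorems 4 and 5).

Some ingredients of the scheme are borrowed. Indexing subfiles by vectors and shifting their coordinates is a device used in zigzag codes [15] and in the caching schemes of [16], [17]. Letting one coordinate select the evaluation point of each storage node follows Ye and Barg [18]. Such storage codes were linked to caching with dedicated caches in [19]. The new ingredient is a nested family of interpolation multipliers, which lets a user extract different data from the same broadcast for each of the $r!$ orders in which it can read its caches.

### B. Notations

We write $[a]=\{1,\dots,a\}$, $[a:b]=\{a,\dots,b\}$ and $(u)^+=\max(u,0)$. Sets are calligraphic and tuples are bold. For an index set $\mathcal A$, $V_{\mathcal A}$ stands for $(V_i:i\in\mathcal A)$. The integers modulo $L$ are denoted by $\mathbb Z_L$, and $\mathbf e_c$ is the $c$-th unit vector of $\mathbb Z_L^C$. Empty products equal $1$.

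Sections II and III give the model and the preliminaries. Section IV states the results and Section V proves them.

## II. System Model and Problem Formulation

The model is that of [14]. The server has $N$ independent, uniformly distributed files $W_1,\dots,W_N$ of equal length over a finite field $\mathbb F_q$. The length and $q$ may be taken as large as needed. Sizes and entropies are measured in files.

There are $C$ caches and $K=\binom Cr$ users, where $1\le r<C$. A user is identified with the $r$-set $\mathcal U\subset[C]$ of caches that it reads.

In the placement phase, cache $c$ is filled with a function $Z_c$ of the library, of size at most $M$. In the delivery phase, each user $\mathcal U$ announces a demand $d_{\mathcal U}\in[N]$, and the server broadcasts a message $X$. The demands are known to all users. A rate $R$ is *achievable* if there is a placement such that, for all demands, some $X$ of size at most $R$ satisfies
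$$H(W_{d_{\mathcal U}}\mid X,Z_{\mathcal U})=0\quad\text{for every user }\mathcal U. \tag{1}$$
The infimum of the achievable rates is $R^*(M)$. Convex combinations of achievable memory-rate pairs are achievable by memory sharing. Throughout, $m=M/N$.

## III. Preliminaries

### A. The MKR and NR schemes

For $t\in[0:C-r+1]$ and real $\tau\ge0$, let
$$\xi_t=\frac{\binom{C-r}{t}}{\binom Ct}=\frac{\binom{C-t}{r}}{\binom Cr},\qquad \gamma(\tau)=\prod_{j=1}^r\frac{C-r+j}{\tau+j}.$$
Both schemes achieve the rate $\binom{C}{t+r}/\binom Ct=\xi_t\gamma(t)$. The MKR scheme needs $m=t/C$ for this. The NR scheme needs only $m=(1-\xi_t)/r\le t/C$ [14, Theorem 1 and Appendix B].

We write $R_{\rm MKR}(M)$ and $R_{\rm NR}(M)$ for the lower convex envelopes of these two families of points. Both are non-increasing, and $R_{\rm NR}\le R_{\rm MKR}$. For $N\ge K$, $R_{\rm MKR}$ is the optimal rate under uncoded placement [9].

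### B. Polynomial interpolation

A polynomial of degree less than $n$ is determined by its values at any $n$ distinct points.

In particular, regard each file as a polynomial of degree less than $r$, and let each cache store its value at a different point. This achieves $(M,R)=(N/r,0)$, so only $M<N/r$ is of interest. Memory sharing with $(0,\min(N,K))$ achieves
$$R_{\rm triv}(M)=\min(N,K)\,(1-rm). \tag{2}$$

### C. Han's inequality

We use the conditional form of [20, Theorem 17.6.1].

**Lemma 1.** For discrete random variables $V_1,\dots,V_N,Z$ and $\ell\in[N]$, the average of $H(V_{\mathcal A}\mid Z)$ over the $\ell$-subsets $\mathcal A$ of $[N]$ is at least $\frac{\ell}{N}H(V_{[N]}\mid Z)$.

### D. Motivating example

Let $r=2$ and $M=N/3$. Choose $4C$ distinct field elements $\alpha_{c,u}$, for $c\in[C]$ and $u\in\mathbb Z_4$. Split each file into polynomials of degree at most $2$, with two polynomials for every *label* $\mathbf y\in\mathbb Z_4^C$. Cache $c$ stores the value at $\alpha_{c,y_c}$ of every polynomial with label $\mathbf y$.

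Denote the two polynomials with label $\mathbf y$ that user $\{a,b\}$ wants by $F_{ab}(\mathbf y;z)$ and $F_{ba}(\mathbf y;z)$. For each $\mathbf y$ and each $i\in\{1,2\}$, the server sends the four coefficients of
$$\sum_{(c,c'):\,c\ne c'}\frac{z-\alpha_{c',y_{c'}}}{\alpha_{c,y_c}-\alpha_{c',y_{c'}}}\;F_{cc'}(\mathbf y-i\mathbf e_c-\mathbf e_{c'};z).$$
The rate is $(2\cdot4)/(2\cdot3)=4/3$.

User $\{a,b\}$ evaluates this polynomial at $z=\alpha_{a,y_a}$. The terms with $a\notin\{c,c'\}$ are known from cache $a$, and those with $c'=a$ vanish. What remains is the value at $\alpha_{a,x_a+i}$ of
$$Y_a(\mathbf x;z)=\sum_{c'\ne a}F_{ac'}(\mathbf x-\mathbf e_{c'};z),\qquad \mathbf x=\mathbf y-i\mathbf e_a .$$
For each $\mathbf x$, the broadcast thus gives two values of $Y_a(\mathbf x;z)$. Cache $a$ gives a third, at $\alpha_{a,x_a}$, so the user knows the polynomial $Y_a(\mathbf x;z)$.

The user next evaluates $Y_a(\mathbf x;z)$ at $\alpha_{b,x_b}$. Cache $b$ cancels every term except $F_{ab}(\mathbf x-\mathbf e_b;\alpha_{b,x_b})$. Together with the two cached values, this determines $F_{ab}(\mathbf x-\mathbf e_b;z)$. Reading cache $b$ first and cache $a$ second yields $F_{ba}$ from the same broadcast.

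By Lemma 2 below, $R_{\rm NR}(N/3)>4/3$ for all $C\ge24$, and the bound in that lemma tends to $1+\sqrt3/2\approx1.87$ as $C\to\infty$.

## IV. Main Results

For an integer $n\ge r$, define
$$G_n=\frac1{r!}\prod_{k=0}^{r-1}(n+r-1-2k)=\prod_{j=1}^r\frac{n-r+2j-1}{j},\qquad R_n=\Big(1-\frac rn\Big)G_n. \tag{3}$$
The factors $n+r-1-2k$ are positive and have mean $n$, so $G_n\le n^r/r!$.

**Theorem 1.** For all $C>r$, all $N$, and every integer $n\ge r$, the rate $R_n$ is achievable at $M=N/n$.

The scheme is described in Section V-A. It splits each file into $n\,r!\,(n+r-1)^C$ symbols and works over any field with $q\ge C(n+r-1)$. For $0<M\le N/r$, memory sharing achieves the piecewise linear function $R_{\rm int}(M)$ that joins consecutive points $(N/n,R_n)$.

The next theorem compares the new rate with the entire NR envelope, including memory sharing.

**Theorem 2.** Let $n>r\ge2$ and $C\ge2r$.

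a) We have
$$\frac{R_{\rm MKR}(N/n)}{R_n}\ \ge\ \frac{R_{\rm NR}(N/n)}{R_n}\ \ge\ r!\,\Big(\frac{n}{n-r+1}+\frac{rn}{C}\Big)^{-r}. \tag{4}$$

b) If $C\ge18n$, then $R_n<R_{\rm NR}(N/n)$.

c) For fixed $r$, both ratios in (4) tend to $r!$ as $n\to\infty$ and $C/n\to\infty$.

The proof is in Section V-B. As an instance of (4), the gain is at least $r!/3^r$ whenever $n\ge2r$ and $C\ge rn$. So neither the NR scheme nor any scheme with uncoded placement is within a factor $2^{O(r)}$ of optimal.

Table I gives numerical values. Its second column is the bound of Lemma 2, rounded down. Its last column is the limit of (6) below as $N\to\infty$.

**Table I.** Rates for $C=100$ and $M=N/10$.

| $r$ | NR scheme, at least | Theorem 1 | Lower bound |
|---|---|---|---|
| 2 | 54.5 | 39.6 | 12 |
| 3 | 296 | 112 | 21 |
| 5 | 4470 | 336 | 21 |
| 8 | 21900 | 171 | 1 |

**Remark 1.** The new scheme is not better at every memory size. Its rate does not depend on $C$, and the NR scheme remains preferable near $M=N/C$ and very near $M=N/r$. The two can be combined by memory sharing. The NR scheme also has smaller subpacketization. For $r=1$ we have $R_n=n-1$, which does not improve on [1].

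The following lower bounds hold for arbitrary placements.

**Theorem 3.** For every $s\in[r:C]$,
$$R^*(M)\ge\min\Big\{N,\binom sr\Big\}\,(1-sm). \tag{5}$$
If $N\ge K$, then also
$$R^*(M)\ge\sum_{s=r}^{C}\binom{s-1}{r-1}\Big(1-\frac{sM}{N-K+1}\Big)^+. \tag{6}$$

These are multi-access versions of the two bounds in [4, Theorem 1]; see also [5]. We give the short proofs in Section V-C.

To state the gap results, let $R(M)=\min\{R_{\rm int}(M),R_{\rm triv}(M)\}$, which is achievable, and put
$$\theta_n=\frac{G_n}{\binom nr}=\prod_{j=1}^r\Big(1+\frac{j-1}{n-r+j}\Big). \tag{7}$$
The sequence $\theta_n$ is non-increasing and tends to $1$, and $\theta_{r+1}=2^r/(r+1)$.

**Theorem 4.** Let $0<M<N/r$, $n=\lfloor N/M\rfloor$ and $\theta=\theta_{\max(n,r+1)}$. For all $C$ and $N$,
$$\frac{R(M)}{R^*(M)}\le e\,(r+1)\,\theta\le e\,2^r. \tag{8}$$
If $M\le N/r^2$, the ratio is at most $e^{3/2}(r+1)<4.5(r+1)$. Moreover, for fixed $C$, $r$ and $m$,
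$$\limsup_{N\to\infty}\frac{R(M)}{R^*(M)}\le(r+1)\,\theta\le2^r. \tag{9}$$

**Theorem 5.** For $r=2$, all $C$ and $N$, and $0<M<N/2$, we have $R(M)/R^*(M)\le27/4$.

These are proved in Sections V-D and V-E. Theorem 5 lowers the factor $21$ of [14, Theorem 6] and removes its assumption $N\ge K$.

**Remark 2.** At $M=N/n$ with $r<n\le C$, the right side of (6) tends to $\binom{n-1}{r}/(r+1)$ as $N\to\infty$. Now fix $r\ge 2$, let $N\to\infty$, and then let $n$ and $C/n$ grow. By Theorem 2, $R_{\rm MKR}(N/n)\sim n^r$. The largest possible gain of coded over uncoded placement in this regime therefore lies between $r!$ and $(r+1)!$.

## V. Proofs

### A. Proof of Theorem 1

The case $n=r$ is covered in Section III-B, so let $n>r$. Put $L=n+r-1$ and
$$w_k=n+r-1-2k\quad(1\le k<r),\qquad w_r=n-r. \tag{10}$$
Then $1\le w_k\le L-1$ for all $k\in[r]$. Fix $CL$ distinct elements $\alpha_{c,u}\in\mathbb F_q$, for $c\in[C]$ and $u\in\mathbb Z_L$. For a label $\mathbf y\in\mathbb Z_L^C$, write $\alpha_c(\mathbf y)=\alpha_{c,y_c}$.

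*a) Placement phase.* Split the file $W_\nu$ into $r!\,L^C$ blocks of $n$ symbols. Regard the blocks as polynomials of degree less than $n$, denoted by
$$P_{\nu,\pi}(\mathbf y;z),\qquad \pi\in[r!],\ \mathbf y\in\mathbb Z_L^C .$$
Cache $c$ stores
$$Z_c=\big\{P_{\nu,\pi}(\mathbf y;\alpha_c(\mathbf y)):\ \nu\in[N],\ \pi\in[r!],\ \mathbf y\in\mathbb Z_L^C\big\}. \tag{11}$$
This is one symbol per block, so $M=N/n$.

*b) Delivery phase.* In what follows, a *sequence* means a sequence of distinct caches. Number the $r!$ orderings of each user $\mathcal U$ from $1$ to $r!$. If $\mathbf c=(c_1,\dots,c_r)$ is the $\pi$-th ordering of $\mathcal U$, put
$$F_{\mathbf c}(\mathbf y;z)=P_{d_{\mathcal U},\pi}(\mathbf y;z).$$
User $\mathcal U$ must recover $F_{\mathbf c}(\mathbf y;z)$ for all orderings $\mathbf c$ of $\mathcal U$ and all labels $\mathbf y$.

For a sequence $\mathbf b=(b_1,\dots,b_j)$ and a label $\mathbf y$, define a polynomial $g_{\mathbf b}(\mathbf y;z)$ in $z$ as follows. For $j\le1$ it equals $1$. For $j\ge2$,
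$$g_{(b_1,\dots,b_j)}(\mathbf y;z)=g_{(b_2,\dots,b_j)}\big(\mathbf y;\alpha_{b_1}(\mathbf y)\big)\prod_{l=2}^{j}\frac{z-\alpha_{b_l}(\mathbf y)}{\alpha_{b_1}(\mathbf y)-\alpha_{b_l}(\mathbf y)}. \tag{12}$$
The denominators are nonzero, since different caches have disjoint sets of evaluation points. The first factor is a constant in $z$. These multipliers do not depend on the files, and for $j\ge1$ they have the following properties.

- **(P1)** $g_{\mathbf b}(\mathbf y;z)$ has degree at most $j-1$, and depends on $\mathbf y$ only through $y_{b_1},\dots,y_{b_j}$.
- **(P2)** $g_{\mathbf b}(\mathbf y;\alpha_{b_l}(\mathbf y))=0$ for $2\le l\le j$.
- **(P3)** $g_{\mathbf b}(\mathbf y;\alpha_{b_1}(\mathbf y))=g_{(b_2,\dots,b_j)}(\mathbf y;\alpha_{b_1}(\mathbf y))$.

For $k\in[0:r]$, let $\mathcal I_k=[w_{k+1}]\times\dots\times[w_r]$. The set $\mathcal I_r$ consists of the empty tuple. For a sequence $\mathbf a$ of length $k$, a label $\mathbf y$, and $\mathbf i=(i_{k+1},\dots,i_r)\in\mathcal I_k$, define
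$$Y_{\mathbf a}(\mathbf y,\mathbf i;z)=\sum_{\mathbf c:\ (c_1,\dots,c_k)=\mathbf a}g_{(c_{k+1},\dots,c_r)}(\mathbf y;z)\;F_{\mathbf c}\Big(\mathbf y-\sum_{j=k+1}^r i_j\mathbf e_{c_j};\,z\Big). \tag{13}$$
The sum runs over all sequences $\mathbf c$ of length $r$ in $[C]$ that begin with $\mathbf a$.

For $k<r$, (P1) shows that this polynomial has degree less than $n+r-1-k$. For $k=r$, it equals $F_{\mathbf a}(\mathbf y;z)$ and has degree less than $n$. By (10), therefore,
$$\deg_z Y_{\mathbf a}(\mathbf y,\mathbf i;z)<w_k+k\qquad\text{for }k\in[r]. \tag{14}$$

The server broadcasts the polynomials belonging to the empty sequence, that is, $Y_\emptyset(\mathbf y,\mathbf i;z)$ for all $\mathbf y\in\mathbb Z_L^C$ and $\mathbf i\in\mathcal I_0$. Each has $n+r-1$ coefficients. The rate is
$$\frac{L^C\,(n+r-1)\,w_1\cdots w_r}{L^C\,r!\,n}=\frac{n-r}{n}\cdot\frac1{r!}\prod_{k=0}^{r-1}(n+r-1-2k)=R_n .$$

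*c) Decodability.* Fix a user $\mathcal U$. We prove the following claim by induction on $k\in[0:r]$.

> For every sequence $\mathbf a$ of $k$ elements of $\mathcal U$, every label $\mathbf x$ and every $\mathbf i\in\mathcal I_k$, the user can compute the polynomial $Y_{\mathbf a}(\mathbf x,\mathbf i;z)$.

For $k=0$, these polynomials are broadcast. Let $k\ge1$, write $\mathbf a=(\mathbf a',b)$, and fix $\mathbf x$ and $\mathbf i\in\mathcal I_k$. By (14), it suffices to find the values of $Y_{\mathbf a}(\mathbf x,\mathbf i;z)$ at $w_k+k$ distinct points.

*The caches supply $k$ values.* Let $a$ be an entry of $\mathbf a$. In each term of $Y_{\mathbf a}(\mathbf x,\mathbf i;z)$, the label of $F_{\mathbf c}$ differs from $\mathbf x$ only in the coordinates $c_{k+1},\dots,c_r$. Its $a$-th coordinate is therefore $x_a$. By (11), the user can compute $Y_{\mathbf a}(\mathbf x,\mathbf i;\alpha_{a,x_a})$ from $Z_a$.

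*The previous step supplies $w_k$ values.* Let $u\in[w_k]$, and put
$$\mathbf y=\mathbf x+u\,\mathbf e_b,\qquad \zeta=\alpha_b(\mathbf y)=\alpha_{b,x_b+u}.$$
By the induction hypothesis, the user can compute
$$Y_{\mathbf a'}(\mathbf y,(u,\mathbf i);\zeta)=\sum_{\mathbf c:\ (c_1,\dots,c_{k-1})=\mathbf a'}g_{(c_k,\dots,c_r)}(\mathbf y;\zeta)\;F_{\mathbf c}\Big(\mathbf y-u\,\mathbf e_{c_k}-\sum_{j>k}i_j\mathbf e_{c_j};\,\zeta\Big).$$
Since $b$ does not occur in $\mathbf a'$, each term is of one of three kinds.

1. *$b$ does not occur in $\mathbf c$.* The label of $F_{\mathbf c}$ has $b$-th coordinate $y_b$, so its value at $\zeta$ is stored in $Z_b$. The user subtracts this term.
2. *$b=c_l$ for some $l>k$.* The term is zero by (P2).
3. *$b=c_k$.* By (P3), the multiplier equals $g_{(c_{k+1},\dots,c_r)}(\mathbf y;\zeta)$. This does not depend on $y_b$, so it equals $g_{(c_{k+1},\dots,c_r)}(\mathbf x;\zeta)$. The label of $F_{\mathbf c}$ is $\mathbf x-\sum_{j>k}i_j\mathbf e_{c_j}$.

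By (13), the terms of the third kind sum to $Y_{\mathbf a}(\mathbf x,\mathbf i;\zeta)$, so the user obtains this value.

The $k$ points $\alpha_{a,x_a}$ and the $w_k$ points $\alpha_{b,x_b+u}$ are all distinct, because $1\le u\le w_k\le L-1$. Interpolation completes the induction step.

For $k=r$, the claim says that the user knows $F_{\mathbf a}(\mathbf x;z)$ for every ordering $\mathbf a$ of $\mathcal U$ and every label $\mathbf x$. These are all the blocks of $W_{d_{\mathcal U}}$. The argument holds for arbitrary demands, including repeated ones. $\blacksquare$

### B. Proof of Theorem 2

We first bound the NR envelope from below.

**Lemma 2.** Let $0<m<1/r$, $\xi=1-rm$ and $p=1-\xi^{1/r}$. Then
$$R_{\rm NR}(M)\ge\xi\prod_{j=1}^r\frac{C-r+j}{Cp+j}.$$

*Proof.* There are convex weights $\lambda_t$ with $\sum_t\lambda_t\xi_t=\xi$ and $R_{\rm NR}(M)=\sum_t\lambda_t\xi_t\gamma(t)$. The numbers $Q_t=\lambda_t\xi_t/\xi$ form a probability distribution on $[0:C-r]$, since $\xi_{C-r+1}=0$. Let $\tau$ be its mean.

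We have $\xi_t=\prod_{i=0}^{r-1}\big(1-\frac{t}{C-i}\big)\le(1-t/C)^r$. By Jensen's inequality,
$$(1-\tau/C)^{-r}\le\sum_{t=0}^{C-r}Q_t\,(1-t/C)^{-r}\le\sum_{t=0}^{C-r}\frac{\lambda_t}{\xi}\le\frac1\xi .$$
Hence $\tau\le Cp$. The function $\gamma$ is decreasing and log-convex, and so convex. Therefore
$$R_{\rm NR}(M)=\xi\sum_tQ_t\gamma(t)\ge\xi\gamma(\tau)\ge\xi\gamma(Cp).\qquad\blacksquare$$

Now take $m=1/n$, and put $\delta=n-r\ge1$ and $\Gamma=G_n^{1/r}$. Then
$$(1-p)^r=\frac{\delta}{\delta+r}=\prod_{j=1}^r\Big(1-\frac1{\delta+j}\Big),\qquad \Gamma^r=\prod_{j=1}^r\Big(2+\frac{\delta-1}{j}\Big).$$
The factors of the first product increase with $j$, and those of the second are non-increasing. Comparing each geometric mean with that of the first one or two factors gives
$$p\le\frac1{\delta+1},\qquad p\le1-\sqrt{\frac{\delta}{\delta+2}},\qquad \Gamma\le\sqrt{\frac{(\delta+1)(\delta+3)}2}. \tag{15}$$

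Since $p\le1/2$ and $C\ge2r$, we have $Cp+r\le C$. Each factor in the product of Lemma 2 is then at least $C/(Cp+r)$. As $R_n=\xi\,\Gamma^r$, it follows that
$$\frac{R_{\rm NR}(N/n)}{R_n}\ge\Big(\Gamma p+\frac{\Gamma r}{C}\Big)^{-r}. \tag{16}$$

*a)* Substitute $\Gamma\le n/(r!)^{1/r}$ and $p\le1/(n-r+1)$ in (16).

*b)* For $\delta=1$, (15) gives $\Gamma p\le2(1-1/\sqrt3)<0.846$. For $\delta\ge2$, it gives
$$\Gamma p\le\frac{\delta+2}{\sqrt2}\cdot\frac{2/(\delta+2)}{1+\sqrt{\delta/(\delta+2)}}\le\frac{\sqrt2}{1+1/\sqrt2}<0.846 .$$
Since $r!\ge(r/e)^r$, we also have $\Gamma r/C\le en/C\le e/18<0.152$. The right side of (16) is thus greater than $1$.

*c)* Let $t=\lfloor C/n\rfloor$. Then
$$R_{\rm MKR}(N/n)\le\xi_t\gamma(t)\le\Big(\frac{C}{t+1}\Big)^r\le n^r .$$
For fixed $r$ we have $R_n\sim n^r/r!$, so both ratios have limit superior at most $r!$. The right side of (4) tends to $r!$, which proves the claim. $\blacksquare$

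### C. Proof of Theorem 3

Let $R$ be an achievable rate.

Put $\ell=\min\{N,\binom sr\}$. For any $\ell$-set $\mathcal A\subseteq[N]$, let $\ell$ of the users contained in $[s]$ demand the files $W_{\mathcal A}$. By (1),
$$R\ge H(X\mid Z_{[s]})\ge H(W_{\mathcal A}\mid Z_{[s]}).$$
Averaging over $\mathcal A$ and using Lemma 1 gives
$$R\ge\frac\ell N\,H(W_{[N]}\mid Z_{[s]})\ge\frac\ell N\,(N-sM),$$
which is (5).

For (6), list the users so that their largest cache indices satisfy $s_1\le\dots\le s_K$. Exactly $\binom{s-1}{r-1}$ of these indices equal $s$. Let the users demand distinct files $d_1,\dots,d_K$, and put $V_i=(Z_{[s_i]},W_{d_1},\dots,W_{d_{i-1}})$. The pair $(X,V_i)$ determines $W_{d_i}$, so
$$H(X\mid V_i)=H(W_{d_i}\mid V_i)+H(X\mid V_i,W_{d_i}).$$
For $i<K$, the last term is at least $H(X\mid V_{i+1})$. Hence $R\ge\sum_{i=1}^KH(W_{d_i}\mid V_i)$.

Average this inequality over all lists of distinct demands. Given $d_1,\dots,d_{i-1}$, the index $d_i$ is uniform on the set $\mathcal B$ of the other $N-i+1$ indices. The average of the $i$-th term is therefore at least
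$$\frac{H(W_{\mathcal B}\mid V_i)}{N-i+1}\ge1-\frac{s_iM}{N-i+1}\ge1-\frac{s_iM}{N-K+1}.$$
It is also non-negative, and (6) follows. $\blacksquare$

### D. Proof of Theorem 4

Here $n\ge r$ and $1/(n+1)<m\le1/n$. Define
$$\sigma=\frac{r(n+1)}{r+1},\qquad \Lambda(m)=\binom nr(1-\sigma m).$$
For $k\in\{n,n+1\}$, direct substitution gives $(r+1)\Lambda(1/k)=\binom kr(1-r/k)$. Thus $R_k=(r+1)\theta_k\Lambda(1/k)$. Both sides vanish if $k=r$, and otherwise $\theta_k\le\theta$. Since $R_{\rm int}$ and $\Lambda$ are affine between these two points,
$$R_{\rm int}(M)\le(r+1)\,\theta\,\Lambda(m). \tag{17}$$

Let $s_0$ maximize $\binom sr(1-sm)$ over all integers $s\ge r$, including those larger than $C$. Call the maximum $\varphi$. We claim that
$$1-s_0m\ge\frac{1-rm}{r+1}. \tag{18}$$
This is clear if $s_0=r$. Otherwise, comparing $s_0$ with $s_0-1$ gives
$$s_0(1-s_0m)\ge(s_0-r)(1-s_0m+m),$$
which rearranges to (18).

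*Case 1: $\binom{s_0}{r}\ge\min(N,K)$.* Apply (5) with $s=\min(s_0,C)$. By (18),
$$R^*(M)\ge\min(N,K)(1-s_0m)\ge\frac{R_{\rm triv}(M)}{r+1}.$$
So $R(M)/R^*(M)\le r+1$.

*Case 2: $\binom{s_0}{r}<\min(N,K)$.* Now $s_0<C$, and (5) gives $R^*(M)\ge\varphi$. We show that $\Lambda(m)\le\rho_n\varphi$ for a number $\rho_n\le e$.

If $n=r$, then $\Lambda(m)=1-rm\le\varphi$, and we set $\rho_r=1$. If $n>r$, write
$$n-\sigma=\frac{n-r}{r+1}=h+\beta,\qquad h\in\mathbb Z,\quad 0\le\beta<1 .$$
Then
$$1-\sigma m=(1-\beta)\big(1-(n-h)m\big)+\beta\big(1-(n-h-1)m\big).$$
Since $\sigma>r$, both $n-h$ and $n-h-1$ are at least $r$. Applying $1-sm\le\varphi/\binom sr$ at these two values of $s$ gives $\Lambda(m)\le\rho_n\varphi$, where
$$\rho_n=\frac{\binom nr}{\binom{n-h}{r}}\Big(1+\frac{\beta r}{n-r-h}\Big)=\Big(1+\frac{\beta r}{n-r-h}\Big)\prod_{i=0}^{h-1}\Big(1+\frac{r}{n-r-i}\Big). \tag{19}$$
Every denominator in the last expression is at least $n-r-h\ge r(h+\beta)$. Using $1+u\le e^u$, we obtain
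$$\rho_n\le\exp\Big(\frac{\beta r+hr}{r(h+\beta)}\Big)=e.$$
Together with (17), this gives
$$\frac{R(M)}{R^*(M)}\le(r+1)\,\theta\,\rho_n\le e\,(r+1)\,\theta. \tag{20}$$

Since $1\le\theta\le\theta_{r+1}=2^r/(r+1)$, the two cases prove (8).

If $M\le N/r^2$, then $n\ge r^2$, and (7) gives
$$\ln\theta\le\ln\theta_n\le\frac{r(r-1)}{2(n-r+1)}\le\frac12 .$$
This yields the factor $e^{3/2}(r+1)$.

Finally, fix $C,r,m$ and let $N\to\infty$. With $u=\min(n,C)$, the right side of (6) tends to
$$\sum_{s=r}^{u}\binom{s-1}{r-1}(1-sm)=\binom ur\Big(1-\frac{r(u+1)}{r+1}\,m\Big).$$
If $n\le C$, this equals $\Lambda(m)$, and (9) follows from (17). If $n>C$, then $Cm\le1$ and the limit is at least $K(1-rm)/(r+1)$. In that case (9) follows from (2). $\blacksquare$

### E. Proof of Theorem 5

Take $r=2$ in the preceding proof. Case 1 gives a ratio of at most $3$. In Case 2 the ratio is at most $3\theta\rho_n$ by (20), and $\theta_k=(k+1)/k$. For $n=2$ this bound equals $4$.

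For $n\ge3$, we have $n=2+3(h+\beta)$ with $\beta\in\{0,\frac13,\frac23\}$, and (19) gives
$$\theta_n\rho_n=\frac{(n+1)(n-1)}{(n-h)(n-h-1)}\Big(1+\frac{2\beta}{n-2-h}\Big).$$
Put $v=2h\ge0$. For $\beta=0,\frac13,\frac23$ respectively, $\frac49\theta_n\rho_n$ equals
$$\frac{v+\frac23}{v+1},\qquad \frac{v^3+\frac{17}3v^2+\frac{92}9v+\frac{160}{27}}{v^3+6v^2+11v+6},\qquad \frac{v^2+\frac{20}3v+\frac{100}9}{v^2+7v+12}.$$
Comparing coefficients shows that each fraction is at most $1$. Hence $3\theta_n\rho_n\le27/4$. $\blacksquare$

## VI. Conclusion

Storing polynomial evaluations, and decoding along every ordering of a user's caches, lowers the best known rate of combinatorial MACC by a factor approaching $r!$. Uncoded placement is therefore not order-optimal uniformly in $r$, in contrast with the network with dedicated caches.

The exact trade-off remains open. For large libraries and $r^2\ll N/M\le C$, our bounds differ by a factor of about $r+1$, which extends the familiar factor $2$ at $r=1$. When $N/M$ is comparable to $r$, they can still differ by a factor exponential in $r$. It is also open whether the factorial gain can be obtained with small subpacketization.
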